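\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large\bf Extension of Hopf actions to rings of quotients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every action, twisted or not, of a finite dimensional Hopf algebra on an arbitrary unital algebra extends to the maximal ring of quotients and to the Martindale rings of quotients. We also treat globalizable twisted partial actions and a class of infinite dimensional Hopf algebras, and we give an action of the coordinate ring of $SL_2$ which does not extend to the maximal ring of quotients.
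\end{abstract}

\section{Introduction}

Automorphisms and derivations of a ring extend to its Martindale rings of quotients and to Utumi's maximal ring of quotients \cite{U}. This is the starting point of Kharchenko's Galois theory of prime and semiprime rings \cite{Kh}. The study of the same extension problem for Hopf algebra actions goes back to M. Cohen \cite{Co}, who extended the action to a ring of quotients built from the \emph{stable} ideals only. To reach the usual rings of quotients one needs the action to be continuous for the relevant filter of ideals. This is known for pointed Hopf algebras, see \cite{Mo2}, \cite{MS1} and \cite[\S 6.4]{Mo}, and for the maximal ring of quotients see also \cite{Ru}. S. Skryabin and F. Van Oystaeyen \cite{SVO} removed the restrictions on the Hopf algebra, under the assumption that the algebra has a right Artinian classical right ring of quotients.

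As far as we know, without such assumptions the problem has remained open for finite dimensional Hopf algebras, even for a semisimple Hopf algebra acting on a prime algebra. The difficulty lies in finding a nonzero stable ideal inside a given one. For a finite group one intersects the conjugates of the ideal, but in general there are no conjugates to intersect. The problem is related to the incomparability of prime ideals studied in \cite{MS2} and to the semiprimeness of smash products \cite{Lo}. We refer to \cite{Sk} for a survey of the area.

Our approach has parallels in the theory of partial actions. In \cite{AB} a partial action of $H$ on $A$ is globalized by means of the embedding $\varphi:A\to\Hom(H,A)$, $\varphi(a)(h)=h\cdot a$. M. Alves, E. Batista, M. Dokuchaev and A. Paques \cite{ABDP2} did the same for the twisted partial actions of \cite{ABDP1}, conjugating the translations of $\Hom(H,A)$ by a convolution invertible map. The same embedding appears in our proof, and we use a variant of this conjugation in the twisted case. First, we iterate $\varphi$ and exploit the multiplication by $H^*$, which is available in $\Hom(H,A)$ but not in $A$. Second, we conjugate the translations by a cleaving map in order to remove a cocycle. The latter is an algebraic form of the Packer--Raeburn stabilization trick \cite{PR}, and is close to the Blattner--Montgomery duality for crossed products \cite[\S 9.4]{Mo}.

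In Section~\ref{sec:dense} we recall the rings of quotients and the notion of a continuous action, and we go through three examples. The last of them, an action on a free algebra, suggests the dimension count on which our proof is based.

Section~\ref{sec:ext} contains the main result. If $H$ is a finite dimensional Hopf algebra over any field, then every dense right ideal of an $H$-module algebra contains a dense right ideal which is $H$-stable. Consequently, every twisted action of $H$ extends to the maximal and Martindale rings of quotients, and the maximal ring of quotients of a crossed product is the crossed product over the maximal ring of quotients. No chain condition, polynomial identity or semiprimeness is assumed. We then pass to a class of infinite dimensional Hopf algebras which includes the pointed ones, and to twisted partial actions. Two examples close the paper. The first concerns nonsingular algebras, and the second shows that extension to the maximal ring of quotients fails for general Hopf algebras.

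\section{Dense ideals and continuous actions}\label{sec:dense}

We work over an arbitrary field $\kappa$. Algebras are associative and unital, $H$ is a Hopf algebra with bijective antipode $S$, and we use the Sweedler notation without summation signs. For a subset $X$ of an algebra $A$, we write $\ell(X)$ and $r(X)$ for its left and right annihilators. For a right ideal $D$ we put $X^{-1}D=\{a\in A \mid Xa\subseteq D\}$.

\begin{defi}
A right ideal $D$ of $A$ is dense if $\ell(b^{-1}D)=0$ for every $b\in A$.
\end{defi}

The following facts on dense ideals and rings of quotients are standard, see \cite[\S\S 8, 13, 14]{La} and \cite{U}.
\begin{enumerate}
\item[(D1)] The dense right ideals form a filter. If $D$ is dense and $F\subseteq A$ is a finite dimensional subspace, then $F^{-1}D$ is dense.
\item[(D2)] If $D_1$ is dense and $D$ is a right ideal such that $x^{-1}D$ is dense for all $x\in D_1$, then $D$ is dense.
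\item[(D3)] A two-sided ideal $I$ is dense as a right ideal if and only if $\ell(I)=0$.
\end{enumerate}
The maximal right ring of quotients $Q(A)\supseteq A$ is determined, up to a unique isomorphism over $A$, by three properties.
\begin{enumerate}
\item[(Q1)] For each $q\in Q(A)$ the right ideal $q^{-1}A=\{a\in A\mid qa\in A\}$ is dense.
\item[(Q2)] If $q\in Q(A)$ and $qD=0$ for a dense $D$, then $q=0$.
\item[(Q3)] If $D$ is dense, then every right $A$-linear map $D\to A$ is the left multiplication by an element of $Q(A)$.
\end{enumerate}
By (Q1) and (D2), $q^{-1}D$ is dense whenever $D$ is dense and $q\in Q(A)$. The right and the symmetric Martindale rings of quotients are the subalgebras
\begin{align*}
Q_r(A)&=\{q\in Q(A)\mid qI\subseteq A \text{ for some ideal } I \text{ with } \ell(I)=0\},\\
Q_s(A)&=\{q\in Q(A)\mid qI+Iq\subseteq A \text{ for some ideal } I \text{ with } \ell(I)=r(I)=0\}.
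\end{align*}
The symbol $\cQ$ will stand for any one of $Q$, $Q_r$, $Q_s$. The center of $A$ is central in $\cQ(A)$, and
\[
\cQ(M_n(A))=M_n(\cQ(A)),\qquad \cQ(A_1\times A_2)=\cQ(A_1)\times\cQ(A_2).
\]
Finally, $A$ is right nonsingular if and only if $Q(A)$ is von Neumann regular, and in this case $Q(A)$ is injective as a right $A$-module.

By a twisted action of $H$ on $A$ we mean a measuring $h\ot a\mapsto h\cdot a$ with $1_H\cdot a=a$, together with a normalized convolution invertible $2$-cocycle $\sigma:H\ot H\to A$ satisfying the twisted module condition. If $\sigma$ is trivial, then $A$ is an $H$-module algebra. We shall use the description of crossed products as cleft extensions \cite[\S 7.2]{Mo}:
\begin{enumerate}
\item[(CL)] Let $B$ be a right $H$-comodule algebra with coinvariants $A$, and let $\gamma:H\to B$ be a colinear convolution invertible map with $\gamma(1_H)=1$. Then $B=A\#_\sigma H$, where
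\[
h\cdot a=\gamma(h_{(1)})\,a\,\gamma^{-1}(h_{(2)}),\qquad
\sigma(h,k)=\gamma(h_{(1)})\gamma(k_{(1)})\gamma^{-1}(h_{(2)}k_{(2)}).
\]
Every crossed product arises in this way, with $\gamma(h)=1\#h$. If $\gamma$ is an algebra map, then $B$ is the smash product $A\#H$.
\end{enumerate}

Let $A$ be an $H$-module algebra. The map
\[
\varphi:A\to\Hom(H,A),\qquad \varphi(a)(h)=h\cdot a,
\]
is an algebra monomorphism into the convolution algebra. For a subcoalgebra $C\subseteq H$ and a right ideal $D$ of $A$, put
\[
D_C=\{a\in A\mid C\cdot a\subseteq D\}.
\]
This is a right ideal, which is two-sided if $D$ is so. In particular, $D_H=\varphi^{-1}(\Hom(H,D))$ is the largest $H$-stable right ideal contained in $D$.

\begin{defi}
The action of $H$ on $A$ is continuous if $D_C$ is dense for every dense right ideal $D$ and every finite dimensional subcoalgebra $C$.
\end{defi}

\begin{ex}\label{ex:group}
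A group-like element $g$ acts by an automorphism, so $D_{\kappa g}=g^{-1}\cdot D$ is dense whenever $D$ is. Hence every action of a group algebra is continuous.
\end{ex}

\begin{ex}
One cannot replace dense by essential right ideals. Let $\operatorname{char}\kappa\neq2$, and let the Sweedler Hopf algebra, with group-like $g$ and $\Delta(x)=x\ot1+g\ot x$, act on $A=\kappa[t]/(t^2)$ by $g\cdot t=-t$ and $x\cdot t=1$. The ideal $tA$ is essential, but $(tA)_H=0$.
\end{ex}

\begin{ex}\label{ex:free}
Let $A=T(H)$ be the tensor algebra of the vector space $H$, with $H$ acting on $H^{\ot n}$ by diagonal left multiplication. Let $I$ be the ideal generated by the element $1_H$ of degree one. Since $A$ is a domain, $I$ is dense. Suppose that $\dim H=d<\infty$. In degree $n$ the algebras $A$ and $A/I$ have dimensions $d^n$ and $(d-1)^n$. Thus the map
\[
A\longrightarrow\Hom(H,A/I)
\]
induced by $\varphi$ has a nonzero kernel as soon as $d(d-1)^n<d^n$, and so $I_H\neq0$.

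In an arbitrary algebra the products which we have counted may be linearly dependent. In the proof of Theorem~\ref{thm:main} we shall restore their independence by working with vectors over $A$.
\end{ex}

The passage from continuity to extension is known in several forms \cite{Co}, \cite{Mo2}, \cite{SVO}. We include a proof of the form which we need.

\begin{prop}\label{prop:cont}
A continuous action of $H$ on $A$ extends uniquely to an $H$-module algebra structure on $Q(A)$, and $Q_r(A)$ is stable under it. If the action of $H^{\rm cop}$ on $A^{\rm op}$ is also continuous, then $Q_s(A)$ is stable.
\end{prop}

\begin{proof}
Any extension has to satisfy
\begin{equation}\label{eq:def}
(h\cdot q)x=h_{(1)}\cdot\big(q\,(S(h_{(2)})\cdot x)\big),\qquad x\in A.
\end{equation}
Let $C$ be a finite dimensional subcoalgebra containing $h$. For $x$ in the dense right ideal $(q^{-1}A)_{S(C)}$, the right hand side of (\ref{eq:def}) involves only the action on $A$. It is right $A$-linear in $x$, because for $a\in A$
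\begin{multline*}
h_{(1)}\cdot\big(q\,(S(h_{(3)})\cdot x)(S(h_{(2)})\cdot a)\big)\\
=\Big(h_{(1)}\cdot\big(q\,(S(h_{(4)})\cdot x)\big)\Big)\big(h_{(2)}S(h_{(3)})\cdot a\big)
=\Big(h_{(1)}\cdot\big(q\,(S(h_{(2)})\cdot x)\big)\Big)a .
\end{multline*}
By (Q2) and (Q3), it defines a unique element $h\cdot q\in Q(A)$. We obtain a bilinear map which extends the given action, and the extension is unique.

Let us say that an identity in $x$ holds \emph{eventually} if it holds on some dense right ideal. Such an identity still holds eventually after substituting $k\cdot x$ or $qx$ for $x$, where $k\in H$ and $q\in Q(A)$. This follows from continuity and from the density of $q^{-1}D$. Hence (\ref{eq:def}) gives, eventually,
\begin{equation}\label{eq:leib}
(h_{(1)}\cdot q)(h_{(2)}\cdot x)=h_{(1)}\cdot\big(q\,(S(h_{(2)})h_{(3)}\cdot x)\big)=h\cdot(qx).
\end{equation}
Using (\ref{eq:def}) and (\ref{eq:leib}) we get, eventually,
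\begin{align*}
(h\cdot(k\cdot q))x&=h_{(1)}k_{(1)}\cdot\big(q\,(S(k_{(2)})S(h_{(2)})\cdot x)\big)=(hk\cdot q)x,\\
(h_{(1)}\cdot q)(h_{(2)}\cdot q')x&=(h_{(1)}\cdot q)\Big(h_{(2)}\cdot\big(q'(S(h_{(3)})\cdot x)\big)\Big)\\
&=h_{(1)}\cdot\big(qq'(S(h_{(2)})\cdot x)\big)=(h\cdot(qq'))x.
\end{align*}
By (Q2), $Q(A)$ is an $H$-module algebra.

If $I$ is an ideal with $\ell(I)=0$ and $qI\subseteq A$, then $(h\cdot q)I_{S(C)}\subseteq A$ by (\ref{eq:def}), and $\ell(I_{S(C)})=0$ by continuity. Thus $Q_r(A)$ is stable. For $Q_s(A)$, use the ideal $I_{C'}$ with $C'=S(C)+S^{-1}(C)$. Both its annihilators vanish by the two continuity assumptions, and one concludes by (\ref{eq:def}) and the identity
\[
x(h\cdot q)=h_{(2)}\cdot\big((S^{-1}(h_{(1)})\cdot x)\,q\big).\qedhere
\]
\end{proof}

\section{Extension}\label{sec:ext}

We can now prove that finite dimensional Hopf algebras always act continuously. The statements below have left hand versions, obtained by passing to opposite algebras.

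\begin{thm}\label{thm:main}
Let $H$ be a finite dimensional Hopf algebra and let $A$ be an algebra.
\begin{enumerate}
\item If $A$ is an $H$-module algebra and $D$ is a dense right ideal of $A$, then $D_H$ is dense.
\item Every $H$-module algebra structure on $A$ extends uniquely to $Q(A)$, and the subalgebras $Q_r(A)$ and $Q_s(A)$ are $H$-stable.
\item Every twisted action of $H$ on $A$, with cocycle $\sigma$, extends to a twisted action with the same cocycle on each of $Q(A)$, $Q_r(A)$ and $Q_s(A)$. Moreover,
\[
Q(A\#_\sigma H)=Q(A)\#_\sigma H.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $K=H^*$ and $d=\dim H$. Fix a nonzero right integral $\Lambda\in K$, so that $\Lambda k=\epsilon(k)\Lambda$ for all $k\in K$. Under the identification $\Hom(H,A)=A\ot K$, the map $\varphi(a)=a_{(0)}\ot a_{(1)}$ makes $A$ a right $K$-comodule algebra. Its subcomodules are the $H$-stable subspaces.

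The main point is to show that
\begin{equation}\label{eq:ann}
\ell(D_H)=0\quad\text{for every dense right ideal } D.
\end{equation}
Suppose that $uD_H=0$ with $u\neq0$. Put $U=H\cdot u$ and $J=r(U)$. Then $J$ is a proper right ideal. The identities
\[
(h\cdot u)x=h_{(1)}\cdot\big(u\,(S(h_{(2)})\cdot x)\big),\qquad
v(h\cdot x)=h_{(2)}\cdot\big((S^{-1}(h_{(1)})\cdot v)\,x\big)
\]
show, respectively, that $D_H\subseteq J$ and that $J$ is $H$-stable. Since dense right ideals have zero left annihilator, we also have
\begin{equation}\label{eq:tf}
xD'\subseteq J \text{ with } D' \text{ dense}\quad\Longrightarrow\quad x\in J.
\end{equation}
We shall reach a contradiction by finding an element of $D_H$ outside $J$.

For a finite dimensional vector space $Y$, consider
\[
\Theta:K\ot A\ot Y\to A\ot K\ot Y,\qquad k\ot a\ot y\mapsto a_{(0)}\ot ka_{(1)}\ot y.
\]
This map is bijective, with inverse $a\ot k\ot y\mapsto kS^{-1}(a_{(1)})\ot a_{(0)}\ot y$. As $J$ is a subcomodule, $\Theta$ carries $K\ot J\ot Y$ onto $J\ot K\ot Y$. For a finite dimensional subspace $Z\subseteq A\ot Y$, define
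\[
Z^\sharp=\Theta(K\ot Z)\subseteq A\ot(K\ot Y),\qquad \beta(Z)=\dim\overline{Z^\sharp},
\]
where the bar denotes reduction modulo $D$ in the first tensor factor. The operation $\sharp$ can be repeated, with $K\ot Y$ in place of $Y$. We call $Z$ \emph{admissible} if $Z\cap(J\ot Y)=0$. In this case $Z^\sharp$ is admissible too, and $\dim Z^\sharp=d\dim Z$.

We check first that
\begin{equation}\label{eq:beta}
\beta(Z^\sharp)\le d\,\beta(Z).
\end{equation}
The space $Z^{\sharp\sharp}$ is spanned by the elements
\begin{equation}\label{eq:span}
\sum_j a^j_{(0)}\ot k'a^j_{(1)}\ot ka^j_{(2)}\ot y^j,\qquad k,k'\in K,\quad z=\sum_j a^j\ot y^j\in Z.
\end{equation}
Consider the linear map
\[
\Psi:K\ot(A\ot K\ot Y)\to A\ot K\ot K\ot Y,\qquad
l\ot a\ot k\ot y\mapsto a\ot lk_{(1)}\ot k_{(2)}\ot y.
\]
The element (\ref{eq:span}) equals $\Psi\big(k'S(k_{(1)})\ot\Theta(k_{(2)}\ot z)\big)$, so that $Z^{\sharp\sharp}\subseteq\Psi(K\ot Z^\sharp)$. Since $\Psi$ does not change the factor $A$, this inclusion can be reduced modulo $D$, which gives (\ref{eq:beta}).

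Next we construct, from an admissible $Z\subseteq A\ot Y$, an admissible $Z'\subseteq A\ot Y'$ such that
\begin{equation}\label{eq:step}
\dim Z'=d\dim Z,\qquad \beta(Z')\le(d-1)\beta(Z).
\end{equation}
Put $Y_1=K\ot Y$, and choose a finite dimensional subspace $F\subseteq A$ with $Z^\sharp\subseteq F\ot Y_1$. The right ideal $D'=F^{-1}D$ is dense. By (\ref{eq:tf}) and the admissibility of $Z^\sharp$, the subspaces
\[
\{z\in Z^\sharp\mid zc\in J\ot Y_1\},\qquad c\in D',
\]
have zero intersection, where $c$ multiplies the first factor on the right. As $Z^\sharp$ is finite dimensional, finitely many of them, corresponding to $c_1,\dots,c_m\in D'$, already have zero intersection. Let $e_1,\dots,e_m$ be the canonical basis of $\kappa^m$, put $Y'=Y_1\ot\kappa^m$, and define
\[
\mu:A\ot Y_1\to A\ot Y',\qquad a\ot y\mapsto\sum_i ac_i\ot y\ot e_i.
\]
By the choice of the $c_i$, the space $Z'=\mu(Z^\sharp)$ is admissible and has dimension $d\dim Z$.

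Since $\varphi$ is multiplicative, we have $(Z')^\sharp=\mu^\sharp(Z^{\sharp\sharp})$, where
\[
\mu^\sharp:A\ot K\ot Y_1\to A\ot K\ot Y',\qquad
a\ot k\ot y\mapsto\sum_i(a\ot k)\varphi(c_i)\ot y\ot e_i.
\]
As $D$ is a right ideal, $\mu^\sharp$ induces a linear map of $\overline{Z^{\sharp\sharp}}$ onto $\overline{(Z')^\sharp}$. Its kernel is large. Indeed, $\Lambda$ is a right integral, so
\[
\Theta(\Lambda\ot a\ot y)=a\ot\Lambda\ot y,\qquad
\mu^\sharp(a\ot\Lambda\ot y)=\sum_i ac_i\ot\Lambda\ot y\ot e_i.
\]
By the first formula, the subspace $\Theta(\Lambda\ot Z^\sharp)$ of $Z^{\sharp\sharp}$ is obtained from $Z^\sharp$ by inserting the tensor factor $\Lambda$. Its reduction modulo $D$ therefore has dimension $\beta(Z)$. By the second formula and the inclusions $Fc_i\subseteq D$, this reduction lies in the kernel. Together with (\ref{eq:beta}), this yields
\[
\beta(Z')\le\beta(Z^\sharp)-\beta(Z)\le(d-1)\beta(Z),
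\]
which proves (\ref{eq:step}).

Now start with $Y=\kappa$ and $Z=\kappa1_A$. This space is admissible because $J\neq A$, and $\beta(Z)\le d$. After $n$ steps we get an admissible space $Z_n\subseteq A\ot Y_n$ with
\[
\dim Z_n=d^n,\qquad \beta(Z_n)\le d(d-1)^n.
\]
Take $n$ so large that $\beta(Z_n)<\dim Z_n$. Then the linear map
\[
Z_n\to\overline{Z_n^\sharp},\qquad z\mapsto\overline{\Theta(1_K\ot z)}=\overline{(\varphi\ot\id)(z)},
\]
kills some $z\neq0$. This means that $z\in D_H\ot Y_n\subseteq J\ot Y_n$, contrary to admissibility. Thus (\ref{eq:ann}) holds.

Finally, let $b\in A$. The right ideal $E=(H\cdot b)^{-1}D$ is dense by (D1). For $x\in E_H$ we have $h\cdot(bx)=(h_{(1)}\cdot b)(h_{(2)}\cdot x)\in D$, so that $E_H\subseteq b^{-1}D_H$. Applying (\ref{eq:ann}) to $E$ we get $\ell(b^{-1}D_H)=0$. Hence $D_H$ is dense.

\medskip

(2) By (1), the action of $H$ on $A$ and the action of $H^{\rm cop}$ on $A^{\rm op}$ are continuous, and Proposition~\ref{prop:cont} applies.

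\medskip

(3) Assume first that $\sigma$ is trivial. Put $R=A\#H$ and $\hat R=Q(A)\#H$. We have to show that $\hat R=Q(R)$. A basis $h_1,\dots,h_d$ of $H$ is both a left and a right basis of $R$ over $A$, and of $\hat R$ over $Q(A)$.

\emph{If $D$ is dense in $A$, then $DR$ is dense in $R$.} By (1) we may assume that $D$ is $H$-stable, and then $HD\subseteq DH=DR$. Let $a=\sum h_ia_i\neq0$ and $b=\sum h_ib_i$ be elements of $R$. There is $x\in\bigcap_i b_i^{-1}D$ such that $a_ix\neq0$ for some $i$. Then $ax\neq0$ and $bx\in DR$.

\emph{Every dense right ideal $\cD$ of $R$ contains $DR$ for some dense $D\subseteq A$.} Apply (1) to the dual action of $H^*$ on $R$. We see that $\cD$ contains a dense right ideal $\cD_0$ which is an $H$-subcomodule. By the fundamental theorem of Hopf modules, $\cD_0=DH$ with $D=\cD_0\cap A$. Given $a,b\in A$ with $a\neq0$, take $x=\sum x_ih_i\in R$ such that $ax\neq0$ and $bx\in DH$. Then $bx_i\in D$ for all $i$, and $ax_i\neq0$ for some $i$. Thus $D$ is dense.

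We can now verify (Q1)--(Q3) for $R\subseteq\hat R$. Let $q=\sum h_iq_i\in\hat R$. For $D=\bigcap_i q_i^{-1}A$ we have $qDR\subseteq R$, which gives (Q1). If $q$ annihilates a dense right ideal of $R$, then all the $q_i$ annihilate a dense right ideal of $A$, which gives (Q2).

For (Q3), let $f:\cD\to R$ be right $R$-linear, with $DR\subseteq\cD$ as above. The coordinates of $f|_D$ in the right basis $h_i$ are right $A$-linear maps $D\to A$, so they are given by elements $q_i\in Q(A)$. Then $f$ agrees on $DR$ with the left multiplication by $q=\sum h_iq_i$. For $y\in\cD$, the element $f(y)-qy$ annihilates the dense right ideal $y^{-1}(DR)$, and hence it is zero. Therefore $\hat R=Q(R)$.

Now let $\sigma$ be arbitrary. Put $B=A\#_\sigma H$, with coaction $\rho$ and with $\gamma(h)=1\#h$. The free right $B$-module $H\ot B$ has the automorphism
\[
W(k\ot b)=k_{(1)}\ot\gamma(k_{(2)})b,
\]
whose inverse is given by the same formula with $\gamma^{-1}$. Let $L_h$ be the left multiplication by $h$ on $H$. Conjugating these translations by $W$, we obtain an algebra map
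\[
\Gamma:H\to\End_B(H\ot B)=M_d(B),\qquad \Gamma(h)=W(L_h\ot\id)W^{-1}.
\]
Explicitly,
\[
\Gamma(h)(k\ot1)=h_{(1)}k_{(1)}\ot\gamma(h_{(2)}k_{(2)})\gamma^{-1}(k_{(3)}).
\]
Since $\rho(\gamma^{-1}(k))=\gamma^{-1}(k_{(2)})\ot S(k_{(1)})$, we have
\[
\rho\big(\gamma(hk_{(1)})\gamma^{-1}(k_{(2)})\big)=\gamma(h_{(1)}k_{(1)})\gamma^{-1}(k_{(2)})\ot h_{(2)}.
\]
Hence $\Gamma$ is colinear for the entrywise coaction on $M_d(B)$. By (CL), $M_d(A)$ is an $H$-module algebra and $M_d(B)=M_d(A)\#H$.

By (2), this action extends to $\cQ(M_d(A))=M_d(\cQ(A))$. The comodule algebra $M_d(\cQ(A))\#H$ contains $M_d(B)$, and the matrix units are coinvariant. Their centralizer $\hat B$ is therefore an $H$-comodule algebra, which contains $B$ and whose coinvariants are $\cQ(A)$. Applying (CL) to $\hat B$ and to the same map $\gamma$, we get
\[
\hat B=\cQ(A)\#_\sigma H
\]
for a twisted action which extends the given one. If $\cQ=Q$, then the untwisted case gives
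\[
M_d(\hat B)=Q(M_d(A))\#H=Q(M_d(B))=M_d(Q(B)).
\]
These identifications fix $M_d(B)$. Taking centralizers of the matrix units, we conclude that $\hat B=Q(B)$.
\end{proof}

In particular, if a finite dimensional Hopf algebra acts on a prime or semiprime algebra, then every ideal with zero annihilator contains a stable ideal with zero annihilator. Thus the rings of quotients built from stable ideals in \cite{Co} coincide with the Martindale rings.

Theorem~\ref{thm:main} can be combined with the usual induction along the coradical filtration. The resulting statement covers the pointed Hopf algebras and all Hopf algebras whose coradical lies in a finite dimensional Hopf subalgebra.

\begin{thm}\label{thm:inf}
Suppose that the coradical of $H$ is contained in the subalgebra generated by the group-like elements and the finite dimensional Hopf subalgebras of $H$. Then every $H$-module algebra structure on an algebra $A$ is continuous. It extends uniquely to $Q(A)$, and $Q_r(A)$ and $Q_s(A)$ are $H$-stable.
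\end{thm}

\begin{proof}
Call a finite dimensional subcoalgebra $C$ \emph{good} if $D_C$ is dense for every dense $D$. Subcoalgebras of good coalgebras are good. So are their sums and products, since
\[
D_{C+C'}=D_C\cap D_{C'},\qquad D_{CC'}=(D_C)_{C'}.
\]
By Example~\ref{ex:group} and Theorem~\ref{thm:main}, all finite dimensional subcoalgebras of the coradical of $H$ are therefore good.

Let $C$ be any finite dimensional subcoalgebra, with coradical filtration $C_0\subseteq C_1\subseteq\cdots$. We know that $C_0$ is good. Assume that $C_{n-1}$ is good. For a dense $D$ and $x\in D_{C_{n-1}}$, put $E=(C\cdot x)^{-1}D$. Since
\[
\Delta(C_n)\subseteq C_{n-1}\ot C+C\ot C_0,
\]
we have $C_n\cdot(xy)\subseteq D$ for all $y\in E_{C_0}$. Thus $x^{-1}D_{C_n}$ is dense for every $x\in D_{C_{n-1}}$, and $D_{C_n}$ is dense by (D2). By induction, $C$ is good.

The hypothesis also holds for $H^{\rm cop}$, so the remaining assertions follow from Proposition~\ref{prop:cont}.
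\end{proof}

For symmetric twisted partial actions and their globalizations we follow the terminology of \cite{ABDP2}.

\begin{cor}
Let $H$ be finite dimensional. Every globalizable symmetric twisted partial action of $H$ on $A$, with partial cocycles $(\omega,\omega')$, extends to a symmetric twisted partial action on $\cQ(A)$ with the same partial cocycles.
\end{cor}

\begin{proof}
By the main theorem of \cite{ABDP2}, a globalizable action has a unital globalization. That is, there are a unital algebra $B$ with a twisted action $\triangleright$ and a central idempotent $e\in B$ such that $A=eB$ and the partial action is the restriction of $\triangleright$ to this ideal.

Extend $\triangleright$ to $\cQ(B)$ by Theorem~\ref{thm:main}. The idempotent $e$ is central in $\cQ(B)$, and $e\cQ(B)=\cQ(A)$. The restriction $h\cdot q=e(h\triangleright q)$ to this ideal is a twisted partial action \cite[\S 2]{ABDP2}. It extends the given one, and its partial cocycles are unchanged, because they depend only on $e$, on the elements $h\triangleright e$ and on the cocycle of $B$.

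It remains to check that the maps
\[
f_1(h,k)=(h\cdot e)\epsilon(k),\qquad f_2(h,k)=hk\cdot e
\]
are central in $\Hom(H\ot H,\cQ(A))$. By symmetry of the original action, they are central in $\Hom(H\ot H,A)=A\ot(H\ot H)^*$. Hence they lie in the tensor product of the centers of $A$ and $(H\ot H)^*$, which is central in $\cQ(A)\ot(H\ot H)^*$.
\end{proof}

\begin{ex}
Let a finite dimensional semisimple Hopf algebra $H$ have a twisted action on a right nonsingular algebra $A$, for instance on any domain. Then $A\#_\sigma H$ is right nonsingular.

Indeed, $Q(A)$ is von Neumann regular, and $\hat B=Q(A)\#_\sigma H$ is a free left $Q(A)$-module of finite rank. A principal left ideal of $\hat B$ is a finitely generated $Q(A)$-submodule, and hence a direct summand over $Q(A)$. By the Maschke theorem for crossed products \cite[Theorem 7.4.2]{Mo}, it is a direct summand over $\hat B$. Thus $\hat B$ is von Neumann regular, and $\hat B=Q(A\#_\sigma H)$ by Theorem~\ref{thm:main}.
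\end{ex}

\begin{ex}
Some hypothesis on $H$ is necessary, even for commutative Hopf algebras acting on free algebras. Let
\[
H=\kappa[u_{11},u_{12},u_{21},u_{22}]/(\det-1),\qquad \Delta(u_{ij})=\sum_k u_{ik}\ot u_{kj},
\]
be the coordinate ring of $SL_2$. Take $A=T(H)$ and its dense ideal $I$ as in Example~\ref{ex:free}. We show that the action does not extend to $Q(A)$.

We claim first that
\begin{equation}\label{eq:noncont}
u_{11}\cdot a\in I\quad\Longrightarrow\quad a=0.
\end{equation}
The action preserves the grading of $A$, and $I$ is graded, so it suffices to consider $0\neq a\in H^{\ot n}$. The case $n=0$ is clear. For $n\geq1$, filter $H$ by the degree in the $u_{ij}$ and filter the commutative algebra $H^{\ot n}$ by total degree. The associated graded algebra is $(\kappa[u_{ij}]/(\det))^{\ot n}$. It is $\mathbb N^n$-graded, and it is a domain because the quadric $\det=0$ is geometrically integral.

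The element $u_{11}\cdot a$ is the product, in $H^{\ot n}$, of $a$ and
\[
\sum_{i_1,\dots,i_{n-1}}u_{1i_1}\ot u_{i_1i_2}\ot\cdots\ot u_{i_{n-1}1}.
\]
The leading term of the latter element is nonzero and has multidegree $(1,\dots,1)$. Hence the leading term of $u_{11}\cdot a$ is nonzero, and each of its components has positive degree in every tensor factor.

On the other hand, lift a homogeneous basis of $\kappa[u_{ij}]/(\det)$ to a basis of $H$ containing $1_H$. Then $I\cap H^{\ot n}$ is spanned by the basic tensors having some factor equal to $1_H$. So each component of the leading term of an element of $I\cap H^{\ot n}$ has degree zero in some factor. This proves (\ref{eq:noncont}). In particular, $I_H=0$ and the action is not continuous.

Let $M$ be the space of rows $A^2$, with canonical basis $e_1,e_2$. It is a right $A$-module in which $m\triangleleft a$ is the product of the row $m$ and the matrix $(u_{ij}\cdot a)$. The subspace $I\oplus I$ is a submodule. By (\ref{eq:noncont}), the class of $e_1$ generates a free submodule of $M/(I\oplus I)$. Since $A$ is a domain, $Q(A)$ is an injective right $A$-module. Thus there is an $A$-linear map $f:M\to Q(A)$ with
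\[
f(I\oplus I)=0,\qquad f(e_1)=1.
\]
Put $q_i=f(e_i)$. As $H$ is commutative, $\sum_i e_i\triangleleft(S(u_{ki})\cdot y)$ is the row with $y$ in position $k$ and zero in the other position. Consequently,
\begin{equation}\label{eq:rel}
\sum_i q_i\,(S(u_{ki})\cdot y)=0,\qquad y\in I,\quad k=1,2.
\end{equation}

Suppose that the action extends to $Q(A)$. Apply $u_{lk}$ to (\ref{eq:rel}) and sum over $k$. We obtain
\[
0=\sum_{i,k,m}(u_{lm}\cdot q_i)\big(u_{mk}S(u_{ki})\cdot y\big)=\Big(\sum_i u_{li}\cdot q_i\Big)y
\]
for all $y\in I$. By (Q2), $\sum_i u_{li}\cdot q_i=0$ for $l=1,2$. Applying $S(u_{1l})$ and summing over $l$, we get $q_1=0$, whereas $q_1=1$. Therefore the action does not extend to $Q(A)$. This argument concerns the maximal ring of quotients only, and we make no claim about extensions of this action to $Q_r(A)$.
\end{ex}

\end{document}
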